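\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ALG}{\mathrm{ALG}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Prophet Secretary Through the Distribution of the Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the prophet secretary problem a gambler inspects independent nonnegative random variables in uniformly random order, keeps at most one, and is compared with their expected maximum. We study nonincreasing thresholds that are fixed in advance and computed from the distribution of the maximum. The best known examples are the \emph{blind strategies} of Correa, Saona and Ziliotto, whose thresholds are prescribed quantiles of the maximum. Those authors obtained the constant $0.669$, and Harb raised it to $0.6724$.

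We give an exact formula for the guarantee of every blind strategy and use it to find the optimal one. It is unique, it solves the Hill--Kertz differential equation, and its constant is $\gamma_*\approx0.67501$. We then show that the same information yields $0.705$, with a threshold that decreases linearly in time. The previous guarantees obtainable from the distribution of the maximum were $0.6902$ for thresholds fixed in advance and $0.7005$ for adaptive rules.

Finally, we prove that without random tie-breaking no thresholds fixed in advance from this distribution guarantee more than $1/\sqrt2\approx0.7071$. Our linear threshold uses no tie-breaking, so it is within $0.0022$ of the best rule of its kind.
\end{abstract}

\section{Introduction}

{\bf Prophet inequalities in random order.} Let $V_1,\dots,V_n$ be independent nonnegative random variables with maximum $M$. A gambler sees them one by one and must accept or discard each on the spot. She can always collect half of $\EE(M)$ \cite{KS77}, and for identically distributed variables the optimal constant is about $0.745$ \cite{HK82,K86,CFH17}. In the \emph{prophet secretary} problem, introduced by Esfandiari et al.\ \cite{EHL15}, the distributions are arbitrary and the order is uniformly random. The constant $1-1/e$ was obtained in \cite{EHL15,EHK18} and first exceeded in \cite{ACK18}. How much more is possible depends on what the gambler knows and how she may use it. Three settings are relevant here.

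\begin{itemize}
\item \emph{Full information.} The gambler knows every distribution and sees the index of each arrival. After the guarantee $0.688$ of Chen et al.\ \cite{CHLT25}, Singhal \cite{S26} recently determined the optimal constant, $0.722635\ldots$. Jiang et al.\ \cite{JLTW26} showed that the optimal constant for non-adaptive rules, which may use a different threshold curve for each variable, lies in $(0.7221,0.7223)$.

\item \emph{Blind strategies.} The threshold at time $t$ is the $\alpha(t)$-quantile of $M$, for a function $\alpha$ that is the same on all instances. Correa, Saona and Ziliotto \cite{CSZ21} introduced this class. They proved the guarantee $0.669$ and computed numerically an upper bound of $0.675$. Harb \cite{H25} improved the guarantee to $0.6724$, and the optimal constant remained unknown.

\item \emph{Other rules based on the maximum.} Feng, Jin, Wu and Xiang \cite{FJWX26} obtained $0.6902$ with a fixed decreasing curve multiplied by $\EE(M)$. They also showed that regular curves of this form cannot exceed $0.6945$. With the same information, Li \cite{L26} obtained $0.7005$ by an adaptive rule that also compares early arrivals with the running maximum. To our knowledge, these were the best guarantees available even when the whole distribution of $M$ is known.
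\end{itemize}

\subsection{Our contribution}

We first settle the case of blind strategies. We show that the worst instance for any blind strategy consists of one variable that is sometimes large, together with many small identically distributed variables whose only effect is to stop the gambler early. This gives an exact formula for the guarantee. The upper bound of \cite{CSZ21} corresponds to the two limiting cases of the formula, and the function that optimizes that bound satisfies a differential equation already found there. We prove that this function does at least as well in all the remaining cases. It is therefore optimal, and its constant is $\gamma_*\approx0.67501$.

The barrier $\gamma_*$ comes from using the same quantiles on every instance. We next let the quantiles depend on the distribution of $M$, and obtain $0.705$ with a linear threshold. We split the reward into the threshold and the excess over it, as in \cite{SC84,EHK18}, and we credit very large values in proportion to the time spent waiting, as in \cite{FJWX26,S26}. What remains is an inequality for the time between the first two acceptable arrivals. We prove it by building the instance continuously, from its large values down to its small ones. The proof needs no computer assistance.

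We do not improve the full-information constant, which is already sharp. Our linear threshold also uses more than the mean of $M$, so it does not improve the results of \cite{FJWX26,L26} in their own model. For thresholds computed from the distribution of $M$ without random tie-breaking, we place the optimal constant between $0.705$ and $1/\sqrt2$. We have not been able to close this last gap.

\subsection{Preliminaries and statement of results}

We assume $0<\EE(M)<\infty$, and write $F_j$ and $F=\prod_jF_j$ for the distribution functions of $V_j$ and $M$. Variable $V_j$ arrives at a time $t_j$, where the $t_j$ are independent, uniform on $[0,1]$, and independent of the values. A gambler who only sees a random order can produce these times by sorting $n$ uniform samples.

Given a threshold curve $\tau$, we call $V_j$ \emph{acceptable} if $V_j>\tau(t_j)$. The gambler takes the first acceptable variable. Her reward $\ALG$ is its value, or zero if there is none. Let
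\[
S_j(t)=1-\int_0^t\PP(V_j>\tau(s))\,ds
\]
be the probability that $V_j$ is not an acceptable arrival by time $t$. If $V_i$ arrives at time $t$, the gambler is still playing with probability $\prod_{j\ne i}S_j(t)$.

For continuous distributions, the \emph{blind strategy} given by a measurable function $\alpha:[0,1]\to[0,1]$ uses $\tau(t)=\inf\{v\ge0:F(v)\ge\alpha(t)\}$, so that $F(\tau(t))=\alpha(t)$. For nonincreasing $\alpha$ this is the definition of \cite{CSZ21}. Atoms are treated in Section~\ref{sec:atoms}. The \emph{guarantee} of a strategy is the infimum of $\EE(\ALG)/\EE(M)$ over all $n$ and all instances.

For $b>0$ put $h_b(z)=z-z\ln z+b$. Our main result is the following.

\begin{theorem}\label{thm:blind}
There is a unique pair $(a,b)\in(0,1]\times(0,\infty)$ such that
\begin{equation}\label{eq:ab}
\int_0^a\frac{dz}{h_b(z)}=1
\qquad\text{and}\qquad
\frac{a}{h_b(a)}=1-\int_0^a\frac{z\,dz}{h_b(z)} .
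\end{equation}
Let $\gamma_*=a/h_b(a)$, and define the decreasing function $\alpha_*$ by $\int_0^{\alpha_*(t)}dz/h_b(z)=1-t$. On every instance, the blind strategy $\alpha_*$ satisfies
\[
\PP(\ALG>v)\ge\gamma_*\,\PP(M>v)\qquad\text{for all }v\ge0,
\]
and hence $\EE(\ALG)\ge\gamma_*\,\EE(M)$. Numerically, $a\approx0.82067$, $b\approx0.23294$ and $\gamma_*\approx0.67501$.
\end{theorem}

This constant cannot be improved.

\begin{theorem}\label{thm:blindupper}
No blind strategy guarantees more than $\gamma_*$, even if $\alpha$ is not monotone or is drawn at random. Up to null sets, $\alpha_*$ is the only function that guarantees $\gamma_*$.
\end{theorem}

The bound $0.675$ reported in \cite{CSZ21} is $\gamma_*$ rounded to three decimals. The next theorem goes beyond it with the same information. It holds for arbitrary distributions.

\begin{theorem}\label{thm:linear}
There are $\tau_0>0$ and $J>0$, depending only on the distribution of $M$, such that
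\begin{equation}\label{eq:rule}
J=\EE\,(M-\tau_0)^+\qquad\text{and}\qquad\tau_0=0.705\;\EE\max\{M,\tau_0-J\}.
\end{equation}
The threshold curve $\tau(t)=\tau_0-Jt$ gives $\EE(\ALG)\ge\tau_0\ge0.705\,\EE(M)$.
\end{theorem}

Finally, we bound all rules of this form.

\begin{theorem}\label{thm:upper}
Suppose that the gambler chooses real numbers $\tau_1,\dots,\tau_n$, possibly at random, knowing only $n$ and the distribution of $M$, and stops at the first position $k$ whose value exceeds $\tau_k$. Then her guarantee over all instances, including those with atoms, is at most $1/\sqrt2$.
\end{theorem}

Section~\ref{sec:exact} computes the guarantee of an arbitrary blind strategy, and Section~\ref{sec:opt} deduces Theorems~\ref{thm:blind} and~\ref{thm:blindupper}. Sections~\ref{sec:linear} and~\ref{sec:upper} prove Theorems~\ref{thm:linear} and~\ref{thm:upper}. Section~\ref{sec:atoms} extends Theorem~\ref{thm:blind} to distributions with atoms.

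\section{The exact performance of a blind strategy}\label{sec:exact}

For $y\in(0,1)$ define, with the convention $e^{-\infty}=0$,
\[
E_y(t)=\exp\int_0^t\ln\min\Big\{1,\frac{\alpha(s)}{y}\Big\}\,ds,
\qquad
R_\alpha(y)=\int_0^1\frac{1-\max\{\alpha(t),y\}}{1-y}\,E_y(t)\,dt .
\]

\begin{proposition}\label{prop:exact}
The guarantee of the blind strategy $\alpha$ equals $c=\inf_{0<y<1}R_\alpha(y)$. Moreover, $\PP(\ALG>v)\ge c\,\PP(M>v)$ on every instance and for every $v\ge0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:tail} below gives the tail inequality when $0<F(v)<1$. It is trivial when $F(v)=1$. When $F(v)=0$, apply it at values $v'>v$ with $F(v')\downarrow0$. Integrating over $v$ shows that the guarantee is at least $c$.

For the converse, fix $y\in(0,1)$ and $\varepsilon\in(0,1/2)$. Let $V_1$ be uniform on $[1,1+\varepsilon]$ with probability $1-y$, and uniform on $[0,\varepsilon]$ otherwise. Let $V_2,\dots,V_n$ be uniform on $[\varepsilon,2\varepsilon]$. With $G=\min\{1,\alpha/y\}$, we have $F_j(\tau(s))=G(s)^{1/(n-1)}$ for $j\ge2$. Therefore
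\[
\PP(\ALG\ge1)=\int_0^1\big(1-\max\{\alpha(t),y\}\big)\Big(1-\int_0^t\big(1-G(s)^{\frac1{n-1}}\big)ds\Big)^{n-1}dt .
\]
Since $(n-1)(1-G^{1/(n-1)})$ increases to $-\ln G$, this tends to $(1-y)R_\alpha(y)$ as $n\to\infty$. Also $\EE(M)\ge1-y$ and $\EE(\ALG)\le2\varepsilon+(1+\varepsilon)\PP(\ALG\ge1)$. Letting $n\to\infty$ and then $\varepsilon\to0$ shows that the guarantee is at most $R_\alpha(y)$.
\end{proof}

It remains to prove the lemma. Its two estimates are close to the two bounds on the stopping time in \cite{CSZ21}. The difference is that we apply one only to the values above $v$, and the other only to the values below $v$.

\begin{lemma}\label{lem:tail}
If $y=F(v)\in(0,1)$, then $\PP(\ALG>v)\ge(1-y)R_\alpha(y)$.
\end{lemma}

\begin{proof}
Let $\bar\tau=\max\{\tau,v\}$, so that $F(\bar\tau(s))=\max\{\alpha(s),y\}$, and put
\[
H_j(t)=1-\int_0^t\big(1-F_j(\bar\tau(s))\big)ds,\qquad H=\prod_jH_j,\qquad G_j(s)=\frac{F_j(\tau(s))}{F_j(\bar\tau(s))}.
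\]
We have $G_j(s)=1$ unless $\bar\tau(s)=v$, and $H_j(t)\ge F_j(v)>0$. Hence
\[
S_j(t)=H_j(t)-F_j(v)\int_0^t(1-G_j)
\ \ge\ H_j(t)\Big(1-\int_0^t(1-G_j)\Big)
\ \ge\ H_j(t)\exp\int_0^t\ln G_j .
\]
The last step is Jensen's inequality on $[0,1]$, for the function equal to $G_j$ on $[0,t]$ and to $1$ afterwards. Since $G_j\le1$ and $\prod_jG_j=\min\{1,\alpha/y\}$, we get $\prod_{j\ne i}S_j\ge E_y\prod_{j\ne i}H_j$. Thus
\begin{equation}\label{eq:tail}
\PP(\ALG>v)=\sum_i\int_0^1\big(-H_i'(t)\big)\prod_{j\ne i}S_j(t)\,dt\ \ge\ \int_0^1E_y(t)\big(-H'(t)\big)\,dt .
\end{equation}

Now $1-H(t)$ is the probability that some variable arrives by time $t$ and exceeds $\bar\tau$ on arrival. The arrival time of the largest variable is uniform and independent of $M$. Looking at this variable alone gives
\[
\int_0^t(-H')=1-H(t)\ \ge\ \int_0^t\big(1-\max\{\alpha(s),y\}\big)ds\qquad\text{for all }t.
\]
The function $E_y$ is nonnegative and nonincreasing, so it is a mixture of indicators of initial intervals. We may therefore replace $-H'$ by $1-\max\{\alpha,y\}$ in \eqref{eq:tail}.
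\end{proof}

\section{The optimal blind strategy: proofs of Theorems \ref{thm:blind} and \ref{thm:blindupper}}\label{sec:opt}

The two quantities behind the upper bound of \cite{CSZ21} are
\[
A(\alpha)=\int_0^1(1-\alpha),\qquad B(\alpha)=\int_0^1P_\alpha,\qquad\text{where }P_\alpha(t)=\exp\int_0^t\ln\alpha .
\]
Directly from the definition of $R_\alpha$,
\begin{equation}\label{eq:ends}
R_\alpha(y)\le\frac{A(\alpha)}{1-y}\qquad\text{and}\qquad R_\alpha(y)\le\frac{B(\alpha)}{y}.
\end{equation}

For $b>0$ with $\int_0^1dz/h_b(z)\ge1$, define $\alpha_b$ by $\int_0^{\alpha_b(t)}dz/h_b(z)=1-t$, and let $a=\alpha_b(0)$. Then $\alpha_b'=-h_b(\alpha_b)$ and $\alpha_b(1)=0$. This is the equation of the i.i.d.\ problem \cite{HK82,K86}, without its usual condition $a=1$. Since $h_b'(z)=-\ln z$, the logarithmic derivative of $h_b(\alpha_b(t))$ is $\ln\alpha_b(t)$. Consequently
\begin{equation}\label{eq:P}
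-\alpha_b'=h_b(a)\,P_{\alpha_b},\qquad\int_s^1P_{\alpha_b}=\frac{\alpha_b(s)}{h_b(a)} .
\end{equation}
In particular $\alpha_b$ is convex, $B(\alpha_b)=a/h_b(a)$, and $A(\alpha_b)=1-\int_0^az\,dz/h_b(z)$. The system \eqref{eq:ab} thus says that $A(\alpha_b)=B(\alpha_b)$.

One-dimensional quadrature gives the following values to within $10^{-4}$. They are the only numerical integrals that our proofs use.
\begin{center}
\begin{tabular}{c|ccc}
$b$ & $a$ & $A(\alpha_b)$ & $B(\alpha_b)$\\ \hline
$0.232$ & $0.8190$ & $0.6758$ & $0.6743$\\
$0.234$ & $0.8226$ & $0.6741$ & $0.6758$
\end{tabular}
\end{center}
By continuity, \eqref{eq:ab} has a solution with $b$ between these two values. We fix it and write $h=h_b$ and $\alpha_*=\alpha_b$. As $\alpha_b$ increases with $b$,
\begin{equation}\label{eq:crude}
b>0.232,\qquad0.81<a<0.83,\qquad0.6739<\gamma_*<0.676 .
\end{equation}
The digits in Theorem~\ref{thm:blind} come from a finer quadrature.

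\begin{proof}[Proof of Theorem \ref{thm:blindupper}]
Let $\alpha$ be any measurable function from $[0,1]$ to $[0,1]$. For $t<1$, apply Jensen's inequality to the function equal to $\alpha/\alpha_*$ on $[0,t]$ and to $1$ afterwards:
\[
\frac{P_\alpha(t)}{P_{\alpha_*}(t)}\le1+\int_0^t\Big(\frac{\alpha}{\alpha_*}-1\Big).
\]
Equality holds only if $\alpha=\alpha_*$ almost everywhere on $[0,t]$. Multiply by $P_{\alpha_*}(t)$, integrate, and use \eqref{eq:P}. This gives $B(\alpha)\le\gamma_*+\frac1{h(a)}\int_0^1(\alpha-\alpha_*)$, that is,
\begin{equation}\label{eq:cert}
A(\alpha)+h(a)B(\alpha)\le(1+h(a))\,\gamma_*,
\end{equation}
with equality only if $\alpha=\alpha_*$ almost everywhere. By Proposition~\ref{prop:exact} and \eqref{eq:ends}, the guarantee of $\alpha$ is at most $\min\{A(\alpha),B(\alpha)\}$. By \eqref{eq:cert} this is at most $\gamma_*$, and it is strictly smaller unless $\alpha=\alpha_*$ almost everywhere.

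Now let $\alpha$ be random. The instances in Proposition~\ref{prop:exact} do not depend on $\alpha$, so by bounded convergence the guarantee is at most $\EE R_\alpha(y)$ for every $y$. It is therefore at most $\min\{\EE A(\alpha),\EE B(\alpha)\}$, and we take expectations in \eqref{eq:cert}.
\end{proof}

The derivation of \eqref{eq:cert} applies to any solution of \eqref{eq:ab}. Given two solutions, applying the inequality of each to the other shows that they coincide. This proves the uniqueness claimed in Theorem~\ref{thm:blind}. To finish, we need to control how fast $\alpha_*$ decreases.

\begin{lemma}\label{lem:power}
The function $\alpha_*(t)/(1-t)^{7/4}$ is nondecreasing on $[0,1)$.
\end{lemma}

\begin{proof}
We must show that $(1-t)h(\alpha_*(t))\le\frac74\alpha_*(t)$. With $z=\alpha_*(t)$, this says that $\frac{7z}{4h(z)}-\int_0^z\frac{dz'}{h(z')}\ge0$. The left side vanishes at $z=0$, and its derivative is $\big(\frac34(z+b)+z\ln z\big)/h(z)^2$. The numerator is at least $\frac34b-e^{-7/4}$, which is positive because $b>0.232$.
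\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blind}]
By Proposition~\ref{prop:exact} it suffices to show that $R(y):=R_{\alpha_*}(y)\ge\gamma_*$ for all $y\in(0,1)$. If $y\ge a$, then $R(y)=\int_0^1E_y\ge B(\alpha_*)=\gamma_*$.

Otherwise $y=\alpha_*(\theta)$ for some $\theta\in(0,1)$. Put $L=1-\theta$. Then
\[
R(y)=\frac1{1-y}\int_0^\theta(1-\alpha_*)+\omega,\qquad\text{where }\omega=\int_\theta^1E_y .
\]
Lemma~\ref{lem:power} gives
\begin{equation}\label{eq:power}
y\ge aL^{7/4}\qquad\text{and}\qquad\alpha_*(s)\ge y\Big(\frac{1-s}{L}\Big)^{7/4}\quad\text{for }s\ge\theta .
\end{equation}
Hence $E_y(1-Lp)\ge\exp(-\frac74L\psi(p))$ for $p\in[0,1]$, where $\psi(p)=1-p+p\ln p\in[0,1]$. We have $\int_0^1\psi=\frac14$ and $\int_0^1\psi^2=\frac7{54}$, and $e^{-x}\ge1-x+0.3x^2$ on $[0,\frac74]$. It follows that
\begin{equation}\label{eq:omega}
\omega\ge L-\tfrac7{16}L^2+0.119L^3 .
\end{equation}

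\emph{Case $L\ge0.35$.} By convexity, $\int_0^\theta\alpha_*\le\theta(a+y)/2$. So the first term of $R(y)$ is at least $\theta(2-a)/2\ge0.585\,\theta$, and
\[
R(y)\ge0.585(1-L)+L-\tfrac7{16}L^2+0.119L^3 .
\]
The right side is concave on $[0,1]$ and exceeds $0.68$ at both $L=0.35$ and $L=1$. Thus $R(y)>\gamma_*$.

\emph{Case $L<0.35$.} Using $A(\alpha_*)=\gamma_*$, and then \eqref{eq:power} and \eqref{eq:omega},
\[
(1-y)(R(y)-\gamma_*)=\gamma_*y-\int_\theta^1(y-\alpha_*)-(1-y)(L-\omega)
\ \ge\ y\Big(\gamma_*-\frac{7L}{11}\Big)-\frac7{16}L^2 .
\]
By \eqref{eq:crude}, $\gamma_*-7L/11\ge0.45$ and $y\ge0.81L^{7/4}\ge L^2$. The right side is therefore nonnegative.
\end{proof}

\section{Beating blind strategies: proof of Theorem \ref{thm:linear}}\label{sec:linear}

With a linear threshold, the analysis reduces to a statement about the times from which the variables become acceptable.

\begin{proposition}\label{prop:key}
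Let $W_1,\dots,W_n$ be independent random variables in $[0,1]$, independent of the arrival times, and let $N_t=\#\{j:W_j<t_j\le t\}$. Put
\[
U=\int_0^1\PP(N_t=1)\,dt,\qquad\nu=\PP(N_1=0)=\prod_j\EE(W_j),\qquad w=\EE(\min_jW_j).
\]
Then $U\ge\big(2.39(1-w)-1\big)\nu$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Regard $J$ as a function of $\tau_0$. Both sides of the second equation in \eqref{eq:rule} are continuous in $\tau_0$. The left side is smaller at $\tau_0=0$ and larger for large $\tau_0$, so a solution $\tau_0>0$ exists. If $J$ were zero, the equation would read $\tau_0=0.705\,\tau_0$. Hence $J>0$.

Let $W_j=\min\{1,(\tau_0-V_j)^+/J\}$. For $t\in(0,1)$, we have $V_j>\tau(t)$ if and only if $t>W_j$. So $N_t$ counts the acceptable arrivals by time $t$, and $1-S_j(t)=\EE(t-W_j)^+$. Moreover,
\[
\max\{M,\tau_0-J\}=\tau_0-J\min_jW_j+(M-\tau_0)^+ .
\]
Taking expectations, \eqref{eq:rule} becomes $\tau_0=\frac{0.705}{0.295}J(1-w)\le2.39\,J(1-w)$.

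Let $T$ be the stopping time, with $T=1$ if nothing is accepted. The threshold at the time of acceptance contributes $\tau_0(1-\nu)-J(\EE(T)-\nu)$ to the expected reward. Since $(V_i-\tau(t))^+=J(t-W_i)^++(V_i-\tau_0)^+$, the excess over the threshold contributes
\[
\sum_i\int_0^1\Big(J\big(1-S_i(t)\big)+\EE(V_i-\tau_0)^+\Big)\prod_{j\ne i}S_j(t)\,dt\ \ge\ JU+J\,\EE(T).
\]
Here we used $\sum_i\EE(V_i-\tau_0)^+\ge J$ and $\int_0^1\prod_jS_j=\EE(T)$. Adding the two parts and applying Proposition~\ref{prop:key},
\[
\EE(\ALG)\ge\tau_0+JU-(\tau_0-J)\nu\ge\tau_0 .\qedhere
\]
\end{proof}

We now prove Proposition~\ref{prop:key}. The quantities $U$, $\nu$ and $w$ are continuous under weak convergence of the laws. We may therefore assume that each $W_j$ takes finitely many values and that $\PP(W_j=1)>0$. Write $W=\min_jW_j$, and let $\sigma^2$ be its variance.

We build the instance continuously, starting from variables $\hat W_j$ that are all equal to $1$. List the pairs $(i,\theta)$ with $\theta<1$ and $\PP(W_i=\theta)>0$ in nondecreasing order of $\theta$. For each pair in turn, gradually move the mass $\PP(W_i=\theta)$ of $\hat W_i$ from $1$ to $\theta$. We couple the variables so that, while $(i,\theta)$ is being treated, for each $j$ either $\hat W_j=W_j\le\theta$, or $\hat W_j=1$ and $W_j\ge\theta$.

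Hats denote quantities of the current instance, and $K=\hat U/\hat\nu$. The number $\hat w$ decreases strictly and continuously from $1$ to $w$, so we may use $\lambda=1-\hat w$ as the parameter. At $\lambda=0$ we have $K=0$.

\begin{lemma}\label{lem:rate}
Let $\varphi=\frac w4\big((1-2w)^+\big)^2$. While $(i,\theta)$ is being treated, $K$ is nondecreasing and
\[
\frac{d(\hat wK)}{d\lambda}\ \ge\ \frac{1-\theta}2-\frac3{16}\min\Big\{\frac{1-\hat w}{\hat w},\ \frac{\sigma^2+\varphi}{w^2}\Big\}.
\]
\end{lemma}

\begin{proof}
Put $L=1-\theta$ and
\[
w_j=\EE(\hat W_j),\qquad p_j=\PP(\hat W_j<1),\qquad g_j=\EE(\theta-\hat W_j)^+ .
\]
Let $C$ be the event that $\hat W_j<1$ for some $j\ne i$. Define
\[
q=\PP(C),\qquad O=\frac q{1-q},\qquad m=\EE(W\mid C),\qquad z=Om,
\]
with $m=0$ if $q=0$. On $C$ we have $W=\min_j\hat W_j\le\theta$. Hence $m\le\theta$, and
\begin{equation}\label{eq:cut}
\hat w=(1-q)w_i+qm,\qquad\sigma^2\ge O(w-m)^2 .
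\end{equation}
The second relation says that $\sigma^2$ is at least the variance of $\EE(W\mid\mathbf 1_C)$.

\emph{Step 1: the derivative.} Consider a time $t=1-x$ with $0\le x\le L$. Then $\hat S_j(t)=w_j+p_jx$ and $1-\hat S_j(t)=g_j+p_j(L-x)$. Let $Z(x)$ and $Y(x)$ be the probabilities that none, respectively exactly one, of the variables $j\ne i$ is an acceptable arrival by time $t$, both divided by $\prod_{j\ne i}w_j$. Then
\[
Z=\prod_{j\ne i}\Big(1+\frac{p_jx}{w_j}\Big),\qquad Y=\Omega-Z+(L-x)Z',\qquad\text{where }\Omega=Z\Big(1+\sum_{j\ne i}\frac{g_j}{w_j+p_jx}\Big).
\]
The function $\Omega$ is a polynomial in $x$ with nonnegative coefficients. Define
\[
I_0=\frac1L\int_0^L(L-x)\,\Omega\,dx,\qquad I_1=\frac1L\int_0^Lx\,\Omega\,dx .
\]
Integration by parts, with $Z(0)=1$, gives
\[
\frac1L\int_0^L(L-x)(Z-Y)\,dx=L-I_0,\qquad\int_0^LY\,dx=I_0+I_1-L .
\]

Moving an infinitesimal mass $\delta$ lowers $\hat S_i(t)$ by $(t-\theta)^+\delta$. It raises $\lambda$ by $(1-q)L\delta$, lowers $w_i$ by $L\delta$, and raises $\hat U/\prod_{j\ne i}w_j=w_iK$ by $\delta\int_0^L(L-x)(Z-Y)\,dx$. Therefore
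\[
\frac{dK}{d\lambda}=\frac{K+L-I_0}{(1-q)w_i}.
\]
Since $\hat S_i\ge w_i$, we have $K\ge\int_0^LY$, that is, $K+L-I_0\ge I_1>0$. So $K$ is nondecreasing. By \eqref{eq:cut}, $\hat w/((1-q)w_i)\ge1+z$, and hence
\begin{equation}\label{eq:deriv}
\frac{d(\hat wK)}{d\lambda}\ \ge\ (1+z)(K+L-I_0)-K\ \ge\ L-I_0+zI_1 .
\end{equation}

\emph{Step 2: bounds on $\Omega$.} Let $\xi_j=x+\theta-\hat W_j\in[0,1]$ if $\hat W_j<1$, and $\xi_j=1$ otherwise. Then $\EE(\xi_j)=1-p_j+p_jx+g_j$. Using $w_j\ge1-p_j$,
\[
\Omega(x)\le\prod_{j\ne i}\Big(1+\frac{p_jx+g_j}{w_j}\Big)\le\frac{\EE\big(\prod_{j\ne i}\xi_j\big)}{1-q}\le1+O(x+\theta-m).
\]
The last step holds because the product equals $1$ outside $C$ and is at most $x+\theta-W$ on $C$. In particular,
\begin{equation}\label{eq:Omega}
\Omega(0)\le1+O(\theta-m),\qquad\frac L2\,\Omega(0)\le I_0\le\frac L2\Big(1+O\Big(\theta-m+\frac L3\Big)\Big).
\end{equation}
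The monomial $x^k$ contributes $k+1$ times as much to $I_1$ as to $I_0$, so $I_1\ge2I_0-\frac L2\Omega(0)$. By \eqref{eq:deriv}, the derivative of $\hat wK$ is at least $\frac L2-D$, where
\[
D=(1-2z)I_0+\frac L2\big(z\,\Omega(0)-1\big).
\]

\emph{Step 3: eliminating $L$.} If $z\le\frac12$, then \eqref{eq:Omega} and $\theta=1-L$ give
\begin{equation}\label{eq:D}
D\le\frac{OL}2\Big((1-m)(1-z)-m-\frac{(2-z)L}3\Big).
\end{equation}
If $z>\frac12$, then $D\le\frac L2((1-z)\Omega(0)-1)$. This is negative for $z\ge1$. For $\frac12<z<1$ we have $O(1-z)\le\frac1{4m}$, so $D\le\frac L2\big(\frac{\theta-m}{4m}-\frac12\big)$. The latter is the right side of \eqref{eq:D} with $O$ replaced by $\frac1{2m}$ and $z$ by $\frac12$.

Accordingly, put $o=\min\{O,\frac1{2m}\}$, with $o=O$ if $m=0$, and $\zeta=om\le\frac12$. Maximizing over $L$, we obtain in all cases
\[
D\le\frac3{16}X,\qquad\text{where }X=\frac{o\,(P^+)^2}{1-\zeta/2}\quad\text{and}\quad P=(1-m)(1-\zeta)-m .
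\]

\emph{Step 4: two bounds on $X$.} We may assume $P>0$, which forces $m<\frac12$. Since $P\le(1-m)(1-\zeta)$ and $\hat w\le1-q+qm$,
\[
X\le o(1-m)(1-\zeta)\le\frac{o(1-m)}{1+om}\le\frac{O(1-m)}{1+Om}\le\frac{1-\hat w}{\hat w}.
\]
This is the first bound.

For the second, write $P=(1-2m)(1-\zeta/2)-\zeta/2$. Then
\[
\frac P{\sqrt{1-\zeta/2}}\le(1-2m)\Big(1-\frac\zeta4\Big)-\frac\zeta2=1-2m-o\Big(\frac{3m}4-\frac{m^2}2\Big)\le1-\kappa\mu,
\]
where $\mu=\min\{m,w\}$ and $\kappa=2+o(3-2w)/4$. For the last step, note that the preceding expression decreases in $m$ on $[0,\frac12]$. Thus $1-\kappa\mu>0$ and $X\le o(1-\kappa\mu)^2$. By \eqref{eq:cut}, $\sigma^2\ge o(w-\mu)^2$. Consequently,
\[
w^2X-\sigma^2\le o\big(w^2(1-\kappa\mu)^2-(w-\mu)^2\big)=o\,(1-\kappa w)\,\mu\big(2w-(1+\kappa w)\mu\big).
\]
The last factor equals $w(1-\kappa\mu)+(w-\mu)>0$, so the right side is nonpositive if $\kappa w\ge1$.

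Suppose that $\kappa w<1$, so that $w<\frac12$. Maximizing over $\mu$ bounds the right side by $ow^2\frac{1-\kappa w}{1+\kappa w}$. In terms of $r=1+\kappa w$, this equals
\[
\frac{4w}{3-2w}\cdot\frac{(r-1-2w)(2-r)}{r}
\le\frac{4w}{3-2w}\big(\sqrt2-\sqrt{1+2w}\big)^2
\le\frac{w(1-2w)^2}{(3-2w)\sqrt{2+4w}} .
\]
Both inequalities follow from the arithmetic--geometric mean inequality. The last denominator is log-concave on $[0,\frac12]$ and is at least $4$ at both ends. Hence $w^2X\le\sigma^2+\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We integrate Lemma~\ref{lem:rate}. Moving mass $\delta$ raises $\EE(1-\min_j\hat W_j)^2$ by $(1-q)(1-\theta)^2\delta$, so
\[
\int(1-\theta)\,d\lambda=\EE(1-W)^2=(1-w)^2+\sigma^2 .
\]
Let $\eta=w+\frac83w^2$. In the minimum of Lemma~\ref{lem:rate}, use the second term when $\hat w\le\eta$ and the first when $\hat w>\eta$. After multiplication by $\frac3{16}$, the first range contributes at most $(\sigma^2+\varphi)/2$. The second contributes at most
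\[
\Lambda(w)=\tfrac3{16}(\eta-1-\ln\eta)\ge0,
\]
and it is empty if $w\ge\frac12$. The variance cancels, and we get
\begin{equation}\label{eq:final}
\frac{wU}\nu\ \ge\ \frac{(1-w)^2}2-
\begin{cases}
\frac18w(1-2w)^2+\Lambda(w)&\text{if }w\le\frac12,\\
0&\text{if }w>\frac12.
\end{cases}
\end{equation}
We must compare this with $w(2.39(1-w)-1)=\frac12(1-w)^2-Q(w)$, where
\[
Q(w)=2.89w^2-2.39w+\tfrac12 .
\]
The quadratic $Q$ has no real root, which settles the case $w>\frac12$. For $\frac18\le w\le\frac12$, we show that $\Pi(w):=Q(w)-\frac18w(1-2w)^2$ exceeds $\Lambda(w)$.

\emph{Case $0.3\le w\le\frac12$.} Here $\Pi''=6.78-3w\ge5.28$, while
\[
\Lambda''=1-\frac1\eta+\frac3{16}\Big(\frac1w+\frac8{3+8w}\Big)^2\le\frac17+4.35 .
\]
So $(\Pi-\Lambda)''\ge\frac34$. At $w=\frac38$ we have $\eta=\frac34$, and
\[
\Pi-\Lambda=0.0072265625-\tfrac3{16}\big(\ln\tfrac43-\tfrac14\big)>0.00016,\qquad(\Pi-\Lambda)'=0.0040625 .
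\]
Hence $\Pi-\Lambda\ge0.00016-\frac23(0.0041)^2>0$ on the whole interval.

\emph{Case $\frac18\le w\le0.3$.} Both $\Pi$ and $\Lambda$ are convex. It is therefore enough to compare $\Lambda$, at the two endpoints, with the tangent to $\Pi$ at $\frac14$. This tangent is $0.0753125-0.91375(w-\frac14)$. At $w=\frac18$ it exceeds $0.189$, while $\Lambda(\frac18)<0.180$. At $w=0.3$ it exceeds $0.0296$, while $\Lambda(0.3)<0.0293$.

\emph{Case $w<\frac18$.} The construction passes through an instance with $\hat w=\frac18$. Applied to that instance, \eqref{eq:final} gives $K>1.55$. Since $K$ is nondecreasing, $U/\nu>1.55>2.39(1-w)-1$.
\end{proof}

\section{An upper bound for thresholds computed from the maximum}\label{sec:upper}

We prove Theorem~\ref{thm:upper} with two instances whose maxima have the same distribution. The first pairs a constant with a rare prize, in the spirit of the $\sqrt3-1$ example of \cite{CSZ21}. The second repeats the constant many times, an obstacle for thresholds that is also discussed in \cite{L26}.

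In both instances, $V_n=1/\varepsilon$ with probability $\varepsilon$ and $V_n=0$ otherwise. In the first, $V_1=1$ and $V_2=\dots=V_{n-1}=0$. In the second, $V_1=\dots=V_{n-1}=1$. In both, $\EE(M)=2-\varepsilon$, and the thresholds have the same distribution. Condition on the thresholds. Let $k$ be the first position with $\tau_k<1$, or $k=n+1$ if there is none, and put $x=k/n$.

In the first instance, suppose that $V_1$ is in position $j$. If $\tau_j\ge1$, only $V_n$ can pay, and the expected reward is at most $1$. If $\tau_j<1$, then $j\ge k$ and the gambler stops by position $j$, so the expected reward is at most $1+\frac{j-1}{n-1}$. Averaging over $j$ gives at most $\frac32-\frac{x^2}2+O(1/n)$.

In the second instance, the gambler can collect $V_n$ only if it is among the first $k$ arrivals. Her expected reward is at most $1+x$.

Now give the two instances the weights $1/\sqrt2$ and $1-1/\sqrt2$. For every $x$,
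\[
\frac1{\sqrt2}\Big(\frac32-\frac{x^2}2\Big)+\Big(1-\frac1{\sqrt2}\Big)(1+x)=\sqrt2-\frac{(x+1-\sqrt2)^2}{2\sqrt2}\le\sqrt2 .
\]
After averaging over the thresholds, one of the two instances has ratio at most $(\sqrt2+O(1/n))/(2-\varepsilon)$. Letting $n\to\infty$ and $\varepsilon\to0$ proves Theorem~\ref{thm:upper}. \qed

\medskip
This argument uses the atom at $1$. It does not apply if the gambler may break ties with independent coins, or if all distributions are required to be continuous. In those models, our results and \cite{JLTW26} place the optimal constant between $0.705$ and $0.7223$.

\section{Distributions with atoms}\label{sec:atoms}

Theorem~\ref{thm:linear} was proved for arbitrary distributions. Blind strategies need random tie-breaking in the presence of atoms, as in \cite{EHK18,CSZ21}. Attach to each $V_j$ an independent uniform mark in $[0,1]$, and order the pairs lexicographically. The distribution function of the $j$-th pair is
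\[
F_j(v,u)=\PP(V_j<v)+u\,\PP(V_j=v).
\]
The product of these functions takes every value in $(0,1)$. We can therefore choose a threshold pair $\tau(t)$ with $\prod_jF_j(\tau(t))=\alpha_*(t)$ for each $t<1$. As in \cite{CSZ21}, the resulting tie-breaking probability depends on the individual distributions.

The proof of Lemma~\ref{lem:tail} uses only independence, the order, and this product identity, so it holds at every level $(v,u)$. Taking $u=1$ gives $\PP(\ALG>v)\ge\gamma_*\PP(M>v)$ whenever $\PP(M\le v)>0$. The remaining values of $v$ follow by the same limit as in Proposition~\ref{prop:exact}. Thus Theorem~\ref{thm:blind} holds for all distributions.

\end{document}
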